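\documentclass{amsart}

\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}
\newtheorem*{claim}{Claim}

\newcommand{\mco}{\mathcal{O}}
\newcommand{\acat}{\operatorname{C}_{\mathcal{O}}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\hh}{\operatorname{H}}
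\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\tfree}[1]{{#1}^{\operatorname{tf}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pos}[1]{[\![{#1}]\!]}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[The numerical criterion without Cohen--Macaulay hypotheses]{The Wiles--Lenstra--Diamond numerical criterion\\ without Cohen--Macaulay hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mco$ be a complete discrete valuation ring and $A$ a complete local $\mco$-algebra with an augmentation $A\to\mco$ at which it is regular, of dimension $c$. Iyengar, Khare, and Manning proved that $A$ is a complete intersection if some module supported at the augmentation has Wiles defect zero and depth at least $c+1$. We replace the hypothesis on depth by the absence of associated primes of dimension at most $c$, and characterize the modules of defect zero in this generality. In particular, a domain is a complete intersection if and only if its Wiles defect vanishes. In the accompanying criterion for freeness of a module of rank $\mu$, we replace the hypothesis on depth by Serre's condition $(S_{\mu+1})$. Examples show that both new hypotheses are sharp. As an application, for a finite torsion-free algebra over $\mco\pos{y_1,\dots,y_c}$, the classical numerical inequality at a single specialization implies an $R=T$ theorem for the whole family, and also its flatness.
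\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine what has to be assumed about a module for the numerical criterion in higher codimension to hold. The criterion proved by Iyengar, Khare, and Manning~\cite{IKM} starts from a module of the largest possible depth. We show that it is enough to know the dimensions of the associated primes of the module. For rings, the Cohen--Macaulay property then becomes part of the conclusion.

We begin with the setting of \cite{IKM}. Fix a complete discrete valuation ring $\mco$, of any characteristic, with uniformizer $\varpi$ and residue field $k$. Lengths are taken over $\mco$, and $\tfree U$ is the quotient of an $\mco$-module $U$ by its torsion submodule. An object of $\acat(c)$ is a complete noetherian local $\mco$-algebra $A$ together with a map of $\mco$-algebras $\lambda\colon A\to\mco$ such that $A_\fp$ is regular of dimension $c$, where $\fp=\fp_A$ is the kernel of $\lambda$. Write $\Phi_A$ for the torsion submodule of $\fp/\fp^2$. The \emph{congruence module} and the \emph{Wiles defect} of a finitely generated $A$-module $M$ are
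\begin{gather*}
\Psi_A(M):=\Coker\bigl(\Ext^c_A(\mco,M)\lra \tfree{\Ext^c_A(\mco,M/\fp M)}\bigr)\,,\\
\delta_A(M):=\mu\cdot\length\Phi_A-\length\Psi_A(M)\,,\qquad\text{where }\mu:=\operatorname{rank}_{\mco}(M/\fp M)\,.
\end{gather*}
In \cite{IKM} the integer $\mu$ is the rank of $M_\fp$ over $A_\fp$. The two conventions agree when $M_\fp$ is free, as it is for $M=A$ and under the hypotheses of the criterion in \cite{IKM}.

That criterion \cite[Corollary~8.3, Theorems~9.5 and 9.6]{IKM} concerns modules with $M_\fp\neq0$ and $\depth_AM\ge c+1$. It says that $\delta_A(M)\ge0$, and that equality holds exactly when $A$ is a complete intersection and $M\cong A^\mu\oplus W$ with $W_\fp=0$. If equality holds and the multiplicities satisfy $e_A(M)\le\mu\cdot e(A)$, then $M$ is free.

\subsection*{Main results}
Call a prime $\fq$ of $A$ \emph{small} if $\dim(A/\fq)\le c$. A module of depth at least $c+1$ has no small associated primes, by \cite[Proposition~1.2.13]{BH}. The converse holds for $c=0$, but for $c\ge 1$ it is far from true. For instance, if $A$ is a domain, then no torsion-free $A$-module has a small associated prime.

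\begin{introthm}
\label{th:A}
Let $A$ be in $\acat(c)$, and let $M$ be a finitely generated $A$-module with $M_\fp\ne0$ and without small associated primes.
\begin{enumerate}[\quad\rm(1)]
\item
One has $\delta_A(M)\ge0$. Equality holds if and only if $A$ is a complete intersection and every $A$-linear map $M\to\mco$ factors through a finitely generated $A$-module of finite projective dimension.
\item
If $\delta_A(M)<\mu$, then $A$ is a complete intersection and $M$ is faithful.
\item
If $\delta_A(M)=0$ and $e_A(M)\le\mu\cdot e(A)$, and $M$ satisfies Serre's condition $(S_{\mu+1})$, then $M\cong A^\mu$.
\end{enumerate}
\end{introthm}

The proof is completed in Section~\ref{se:free}. When $\depth_AM\ge c+1$ one recovers the criterion of \cite{IKM}; see \ref{ch:recover}. The case $M=A$ gives a statement about all rings in $\acat(c)$:
\[
\text{$A$ is a complete intersection}\iff
\begin{cases}
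\delta_A(A)=0\,,\text{ and}\\
\text{$A$ has no small associated primes.}
\end{cases}
\]
Thus the Wiles defect alone detects complete intersections among reduced equidimensional rings. In part (3) the depth required of $M$ depends on its rank and no longer on $c$. For $\mu=1$ the condition is that $M$ be reflexive. Over a regular ring every module has defect zero, and part (3) becomes the syzygy theorem of Evans and Griffith~\cite{EG}, for modules that are free at $\fp$.

The examples in Section~\ref{se:examples} show that Theorem~\ref{th:A} is sharp.
\begin{itemize}
\item
One small associated prime, of any dimension, is enough to make it fail. In fact every Cohen--Macaulay ring in $\acat(c)$ is the quotient of a ring of defect zero by an ideal of finite length.
\item
In (2) one cannot allow $\delta_A(M)=\mu$.
\item
For $1\le\mu\le c$, the condition $(S_\mu)$ does not suffice in (3), even to obtain a nonzero free summand, whatever the complete intersection $A$.
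\end{itemize}

The condition on maps in part (1) comes from a formula that needs no hypothesis on the module. Let $\mathcal P(M)\subseteq\Hom_A(M,\mco)$ be the submodule of maps that factor through a finitely generated $A$-module of finite projective dimension.

\begin{introthm}
\label{th:B}
If $A$ in $\acat(c)$ is Gorenstein, then every finitely generated $A$-module $M$ satisfies
\[
\delta_A(M)=\mu\cdot\delta_A(A)+\length\bigl(\Hom_A(M,\mco)/\mathcal P(M)\bigr)\,.
\]
\end{introthm}

This is proved in Section~\ref{se:gorenstein}. It extends the splitting criterion \cite[Theorem~9.2]{IKM} for maximal Cohen--Macaulay modules.

\subsection*{An isomorphism criterion for families}
Theorem~\ref{th:A} has the following consequence, proved in Section~\ref{se:special}, which involves only the invariants introduced by Wiles.

\begin{introthm}
\label{th:C}
Set $\Lambda:=\mco\pos{y_1,\dots,y_c}$. Let $R\to T$ be a surjective map of complete noetherian local $\Lambda$-algebras, with $T$ finite and torsion-free over $\Lambda$. Set $R_0:=R/\bs yR$ and $T_0:=T/\bs yT$, and let $\lambda\colon T_0\to\mco$ be a map of $\mco$-algebras. Write $\fp_{T_0}$ for its kernel and $\fp_{R_0}$ for the preimage of $\fp_{T_0}$ in $R_0$. If
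\[
\length(\fp_{R_0}/\fp_{R_0}^2)\le\length\bigl(\mco/\lambda(\ann_{T_0}\fp_{T_0})\bigr)<\infty\,,
\]
then $R\to T$ is an isomorphism of complete intersections, and $T$ is free over $\Lambda$.
\end{introthm}

Here $\bs y$ is not assumed to be a regular sequence on $T$, and $T_0$ is not assumed to be flat over $\mco$.

\subsection*{The method}
The proof in \cite{IKM} descends to $c=0$ along an $M$-regular sequence, and in our setting there need not be one. Instead, we construct classes in $\Ext^c_A(\mco,A)$ by dualizing infinitely generated modules of large depth.

Write $A$ as a quotient of a power series ring, and keep only the equations needed to present $\fp/\fp^2$. Suppose $A$ has no small associated primes and is not a complete intersection. Then these equations define a scheme with a component that is either too large or generically different from $\operatorname{Spec}A$. We join it to the augmentation by a chain of components, and glue their absolute integral closures along the chain. The dual of the resulting module yields a class that accounts for the length of $\Phi_A$. The gluing shows that this class is $\varpi$ times a class defined over $A$, and so the defect is positive.

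\subsection*{Earlier work}
For $c=0$ the criterion is due to Wiles~\cite{Wiles}, Lenstra~\cite{Lenstra}, and Diamond~\cite{Diamond}. Their hypothesis of finite flatness over $\mco$ was relaxed to positive depth in \cite[Appendix]{FKR} and \cite{BIK}. For general $c$, recent accounts such as \cite{Iyengar} retain the hypothesis $\depth_AM\ge c+1$ of \cite{IKM}. A related result without it is \cite[Theorem~2.6]{IKMU}, which says that $\Psi_A(A)$ vanishes only when $A$ is regular.

Our argument rests on the theorems of Hochster and Huneke~\cite{HH} and Bhatt~\cite{Bhatt} on absolute integral closures. We pass to equal characteristic zero by the ultraproduct method of Aschenbrenner and Schoutens~\cite{AS}. That such tools bear on unmixed quotients of complete intersections is suggested by work of Simon and Strooker~\cite{SS} and Dutta~\cite{Dutta} on the canonical element and monomial conjectures, where the residue field has the role that $\mco$ has here. Section~\ref{se:free} adapts the order ideal argument of Evans and Griffith~\cite{EG}, with a dimension count in the style of Eisenbud and Evans~\cite{EE}.

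\section{Congruence modules and evaluation maps}

\begin{chunk}
\label{ch:setup}
Fix $A$ in $\acat(c)$. Write $A=P/I$, where $P:=\mco\pos{t_1,\dots,t_n}$ and $I\subseteq(\bs t)$, in such a way that $\lambda$ is reduction modulo $(\bs t)$. Set $h:=n-c$. The image of $I$ in $(\bs t)/(\bs t)^2\cong\mco^n$ has rank $h$. After a linear change of variables it is therefore spanned by the classes of elements $\bs f=f_1,\dots,f_h$ of $I$ with
\[
f_i\equiv\varpi^{d_i}t_i \mod (\bs t)^2\,.
\]
Set
\[
\phi:=d_1+\dots+d_h=\length\Phi_A\qquad\text{and}\qquad \bs x:=t_{h+1},\dots,t_n\,.
\]
The classes of $\bs x$ are a basis of $\tfree{(\fp/\fp^2)}$.

Let $S$ be the quotient of $P$ by any ideal contained in $(\bs t)$, and $X$ an $S$-module. Restriction of scalars along $\mco\pos{\bs x}\to S$ gives the \emph{evaluation map}
\[
\ev\colon\Ext^c_S(\mco,X)\lra\Ext^c_{\mco\pos{\bs x}}(\mco,X)=X/\bs xX\lra X/\bs tX\,.
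\]
It is natural in $X$. Its value on a class is unchanged if the class is first restricted along a surjection $S'\to S$ between such quotients of $P$. We write $\alpha\xi$ for the image of a class $\xi$ under the map induced by a homomorphism $\alpha\colon X\to X'$. Set
\[
\eta_A:=\ev\bigl(\Ext^c_A(\mco,A)\bigr)\subseteq\mco\,.
\]
\end{chunk}

The next description of congruence modules is implicit in \cite[\S6]{IKM}.

\begin{lemma}
\label{le:lattice}
Let $M$ be a finitely generated $A$-module. Set $L:=\tfree{(M/\fp M)}$, and let $L'\subseteq L$ be the image of $\Ext^c_A(\mco,M)$ under $\ev$. Then
\[
\Psi_A(M)\cong L/L'\qquad\text{and}\qquad\eta_AL\subseteq L'\,.
\]
In particular, $\Psi_A(A)\cong\mco/\eta_A$.
\end{lemma}

\begin{proof}
Restriction $\Ext^*_A(\mco,\mco)\to\Ext^*_{\mco\pos{\bs x}}(\mco,\mco)$ is a map of algebras, and its target is generated in degree one. In that degree it is the $\mco$-dual of $(\bs x)/(\bs x)^2\to\fp/\fp^2$, so it is bijective there. Hence $\ev\colon\Ext^c_A(\mco,\mco)\to\mco$ is surjective. Its source has rank one, because $A_\fp$ is regular of dimension $c$, so its kernel is the torsion submodule. Since $M/\fp M$ is the direct sum of a free $\mco$-module and a torsion one, $\ev$ induces an isomorphism $\tfree{\Ext^c_A(\mco,M/\fp M)}\cong L$. The first assertion follows by naturality. So does the second, on considering all maps $A\to M$.
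\end{proof}

The proof uses only that $\bs x$ is a basis of $\tfree{(\fp/\fp^2)}$, and it shows that the ideal $\eta_A$ does not depend on this choice.

\begin{chunk}
\label{ch:IKM}
We use the following results from \cite{IKM}; see Theorems~2.5, 9.5, and 5.6 there, and Lemma~5.10 with the discussion preceding it.
\begin{enumerate}[\quad\rm(a)]
\item
The ideal $\eta_A$ is nonzero. If $A$ is a complete intersection, then $\eta_A=\varpi^{\phi}\mco$.
\item
A surjection $A\to A'$ in $\acat(c)$ induces an isomorphism on the torsion-free quotients of the cotangent modules, and $\length\Phi_{A'}\le\length\Phi_A$. If equality holds and $A'$ is a complete intersection, then $A\to A'$ is bijective.
\item
If $\dim A=c+1$, there is a surjection $Z\to A$ in $\acat(c)$, with $Z$ a complete intersection, that induces an isomorphism $\fp_Z/\fp_Z^2\cong\fp_A/\fp_A^2$.
\end{enumerate}
\end{chunk}

\section{Modules of large depth}
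\label{se:big}

In this section we construct the exact sequence on which the proof of Theorem~\ref{th:A} rests. Modules are not assumed to be finitely generated.

\begin{chunk}
\label{ch:depth}
The depth of a module $U$ over a noetherian local ring $(R,\fm)$ is the infimum of the integers $i$ with $\hh^i_\fm(U)\neq0$. One gets the same number from the Koszul cohomology of $U$ on a generating set of $\fm$; see \cite{FI}. When $R$ is complete and Gorenstein, local duality holds for arbitrary modules: $\Ext^i_R(U,R)$ is the Matlis dual of $\hh^{\dim R-i}_\fm(U)$.
\end{chunk}

\begin{chunk}
\label{ch:inputs}
We need three theorems. In the first two, $R$ is a complete noetherian local domain.
\begin{enumerate}[\quad\rm(a)]
\item
Let $R^+$ be the integral closure of $R$ in an algebraic closure of its field of fractions. If the residue field of $R$ has positive characteristic, then $\depth_RR^+\ge\dim R$. This is due to Hochster and Huneke~\cite{HH} when $R$ contains a field, and to Bhatt~\cite[Theorem~1.1 and \S5]{Bhatt} otherwise.
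\item
Let $f_1,\dots,f_h$ lie in the maximal ideal of $R$. Any two minimal primes of $(\bs f)$ are the ends of a sequence $\fr_1,\dots,\fr_s$ of such primes with
\[
\dim R/(\fr_i+\fr_{i+1})\ge\dim R-h-1\quad\text{for }1\le i<s\,.
\]
This is Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme~2.1]{SGA2}.
\item
Let $k$ be a field of characteristic zero and $\bs X$ a finite set of indeterminates. There are fields $k_w$ of positive characteristic, an ultrafilter on the set of indices $w$, and a faithfully flat ring homomorphism from $k\pos{\bs X}$ to the ultraproduct of the rings $k_w\pos{\bs X}$ that takes $\bs X$ to $\bs X$; see \cite[\S4]{AS}.
\end{enumerate}
\end{chunk}

\begin{lemma}
\label{le:functional}
Let $D$ be a torsion-free $\mco$-module, $D'$ a submodule containing $\varpi D$, and $u\in D\setminus D'$. There is an $\mco$-linear map $\rho\colon D\to\mco$ with $\rho(u)=1$ and $\rho(D')\subseteq\varpi\mco$.
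\end{lemma}

\begin{proof}
Take a subset of $D'$ that lifts a $k$-basis of $D'/\varpi D$, add $u$ to it, and enlarge the result to a subset of $D$ that lifts a basis of $D/\varpi D$. As $D$ is flat, this set is a basis of $D/\varpi^ND$ over $\mco/\varpi^N\mco$ for each $N$. The coefficient of $u$ defines compatible maps $D\to\mco/\varpi^N\mco$. Their limit is the desired map.
\end{proof}

\begin{proposition}
\label{pr:glue}
Let $P=\mco\pos{t_1,\dots,t_n}$, let $f_1,\dots,f_h$ be any elements of $(\bs t)$, where $h\le n$, and set $d:=n+1-h$. Let $\fa$ and $\fb$ be ideals of $P$ with
\[
(\bs f)\subseteq\fb\ne P\,,\qquad\height\fb\le h\,,\qquad\text{and}\qquad\fa\fb\subseteq\sqrt{(\bs f)}\,.
\]
There exist an exact sequence
\[
0\lra Q\lra B\lra V\lra0
\]
of $P/(\bs f)$-modules of depth at least $d$, and a surjective $P$-linear map $g\colon B\to\mco$, such that $\fa Q=0$, $\fb V=0$, and $g(Q)\subseteq\varpi\mco$.
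\end{proposition}

\begin{proof}
Suppose first that $k$ has positive characteristic.

Some minimal prime of $(\bs f)$ lies in $(\bs t)$. Some prime of height at most $h$ contains $\fb$, and this prime also contains a minimal prime of $(\bs f)$. By \ref{ch:inputs}(b) there are thus primes
\[
(\bs t)\supseteq\fr_1\subseteq\fq_1\supseteq\fr_2\subseteq\cdots\subseteq\fq_{s-1}\supseteq\fr_s\,,
\]
all containing $\bs f$, with $\dim P/\fr_i\ge d$, with $\dim P/\fq_i\ge d-1$, and with $\fr_s\supseteq\fb$. Stop the sequence at the first $\fr_i$ that contains $\fb$. Then $\fa\subseteq\fr_i$ for $i<s$.

Since $P$ is normal, going-up and going-down hold for $P\subseteq P^+$. Hence the sequence lifts to a sequence of primes of $P^+$:
\[
\mathfrak P\supseteq\mathfrak R_1\subseteq\mathfrak Q_1\supseteq\mathfrak R_2\subseteq\cdots\subseteq\mathfrak Q_{s-1}\supseteq\mathfrak R_s\,.
\]
Set $B_i:=P^+/\mathfrak R_i\cong(P/\fr_i)^+$ and $W_i:=P^+/\mathfrak Q_i\cong(P/\fq_i)^+$. By \ref{ch:inputs}(a) one has $\depth B_i\ge d$ and $\depth W_i\ge d-1$. Define
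\[
B:=\Bigl\{(b_i)\in\prod_{i=1}^sB_i\Bigm|\text{$b_i$ and $b_{i+1}$ have the same image in $W_i$, for $i<s$}\Bigr\}\,.
\]
Set $V:=B_s$. The projection $B\to V$ is onto, because $P^+$ maps diagonally to $B$. Its kernel $Q$ fits in an exact sequence
\[
0\lra Q\lra\prod_{i<s}B_i\lra\prod_{i<s}W_i\lra0\,,
\]
where the map on the right takes $(b_i)$ to $(b_i-b_{i+1})$, with $b_s:=0$. This map is surjective as it is triangular, with the surjections $B_i\to W_i$ on the diagonal. It follows that $\depth Q\ge d$, and hence that $\depth B\ge d$. By construction $\fa Q=0=\fb V$.

The ring $P^+$ is local, because $P$ is henselian. The coordinates of any element of $B$ have the same image in the residue field of $P^+$. For an element of $Q$ this image is zero. Thus the composite
\[
B\lra B_1\lra P^+/\mathfrak P\cong\mco^+
\]
takes $Q$ into the maximal ideal of $\mco^+$, and it takes $1$ to $1$. Apply Lemma~\ref{le:functional} to $\mco^+$, its maximal ideal, and $u=1$. Composing with the resulting map $\mco^+\to\mco$ gives $g$.

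Now suppose that $k$ has characteristic zero, so that $\mco\cong k\pos\varpi$. Let $P\to P_\infty$ be as in \ref{ch:inputs}(c), where $P_\infty$ is the ultraproduct of rings $P_w=\mco_w\pos{\bs t}$ with $\mco_w=k_w\pos\varpi$. Represent $\bs f$, and finite generating sets of $\fa$ and $\fb$, by families of elements of the $P_w$. This gives sequences $\bs f_w$ and ideals $\fa_w$ and $\fb_w$.

For almost all $w$ these satisfy the hypotheses of the proposition. Indeed, each hypothesis other than the bound on the height is witnessed by finitely many equations in $P$. That bound says that the Koszul cohomology of $P$ on the generators of $\fb$ is nonzero in some degree $i\le h$. The same then holds for $P_\infty$, by faithful flatness, and so for almost all $P_w$, because Koszul cohomology commutes with ultraproducts.

Take the ultraproduct of the exact sequences and maps given by the first part of the proof, and restrict scalars to $P$. We get an exact sequence $0\to Q\to B\to V\to0$ of $P/(\bs f)$-modules with $\fa Q=0=\fb V$. Its terms have depth at least $d$, as one sees from their Koszul cohomology on $\varpi,\bs t$. We also get a surjection from $B$ to the ultraproduct $\mco_\infty$ of the $\mco_w$, which takes $Q$ into $\varpi\mco_\infty$. The ring $P$ acts on $\mco_\infty$ through $\mco$, the $\mco$-module $\mco_\infty$ is torsion-free, and $1\notin\varpi\mco_\infty$. Composing with the map $\mco_\infty\to\mco$ from Lemma~\ref{le:functional} gives $g$.
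\end{proof}

\section{Complete intersections}
\label{se:ci}

We return to the notation of \ref{ch:setup}. Let $K$ be the Koszul complex on $\bs f$ over $P$, and $\varepsilon\colon K\to\mco$ its augmentation. Set $C:=P/(\bs f)$, and let $\pi\colon C\to A$ be the natural surjection. The sequence $\bs f$ need not be regular.

\begin{chunk}
\label{ch:xi}
For a bounded complex $U$ of $P$-modules set $U^*:=\Ext^h_P(U,P)$. Call $U$ \emph{deep} if $\Ext^i_P(U,P)=0$ for $i>h$. By local duality, any module of depth at least $c+1$ is deep. The complex $K$ is also deep, and $K^*=C$.

Fix an injective resolution $J$ of the $P$-module $P$, and set $\mathbf D:=\Hom_P(-,J)$. Then $\mathbf D\mco$ is a complex of $\mco$-modules whose only cohomology is $\Ext^n_P(\mco,P)\cong\mco$. We fix such an isomorphism. For a deep complex $U$ and a chain map $g\colon U\to\mco$, let $\xi(g)\in\Ext^c_P(\mco,U^*)$ be the composite, in the derived category,
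\[
\mco\simeq\mathbf D\mco[n]\xrightarrow{\ \mathbf Dg\ }\mathbf DU[n]\lra U^*[n-h]=U^*[c]\,,
\]
where the last map is truncation. This construction has two properties.
\begin{enumerate}[\quad\rm(a)]
\item
One has $\xi(\varpi g)=\varpi\,\xi(g)$, and $\xi(g\alpha)=\alpha^*\xi(g)$ for any chain map $\alpha\colon U'\to U$ of deep complexes. This is clear from the definition.
\item
If $U$ is a deep $A$-module, then $\ev(\sigma\xi(g))\in\eta_A$ for every $P$-linear map $\sigma\colon U^*\to A$. Indeed, $\mathbf Dg$ is then a map of complexes of $A$-modules and $\sigma$ is $A$-linear. So $\sigma\xi(g)$ is the restriction of a class in $\Ext^c_A(\mco,A)$.
\end{enumerate}
\end{chunk}

\begin{lemma}
\label{le:det}
The element $\ev(\pi\xi(\varepsilon))$ generates the ideal $\varpi^\phi\mco$.
\end{lemma}

\begin{proof}
Write $f_i=\sum_ja_{ij}t_j$. Modulo $(\bs t)$ one has $a_{ii}\equiv\varpi^{d_i}$, and $a_{ij}\equiv0$ for $j\ne i$. Let $K'$ be the Koszul complex on $\bs t$ over $P$, with basis $e_1,\dots,e_n$ in degree one. The exterior powers of $(a_{ij})$ lift $\varepsilon$ to a chain map $K\to K'$. Dualize it, and use the self-duality $\Hom_P(K',P)[n]\cong K'$. One finds that, up to a unit, $\xi(\varepsilon)$ is represented by the cocycle $K'_c\to C$ that takes $e_{j_1}\wedge\dots\wedge e_{j_c}$ to the signed $h\times h$ minor of $(a_{ij})$ omitting the columns $j_1,\dots,j_c$. The map $\ev$ evaluates a cocycle on $e_{h+1}\wedge\dots\wedge e_n$ and reduces modulo $(\bs t)$. The result is $\pm\varpi^{d_1}\cdots\varpi^{d_h}$.
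\end{proof}

\begin{theorem}
\label{th:ring}
Let $A$ in $\acat(c)$ have no small associated primes. If $A$ is not a complete intersection, then $\varpi^\phi\in\varpi\eta_A$; equivalently, $\delta_A(A)\ge1$.
\end{theorem}

\begin{proof}
Call a minimal prime $\fr$ of $(\bs f)$ \emph{good} if $\height\fr=h$ and $IP_\fr=(\bs f)P_\fr$, and \emph{bad} otherwise. If all minimal primes were good, then $\bs f$ would be a regular sequence. The ideal $(\bs f)$ would have no embedded primes, and so it would equal $I$, contrary to the hypothesis. Thus bad primes exist. Let $\fb$ be their intersection. Each good prime contains $I$, so the ideals $\fa:=I$ and $\fb$ satisfy the hypotheses of Proposition~\ref{pr:glue}, with $d=c+1$.

\begin{claim}
Let $\gamma\colon K\to P/\fb$ be the natural map. Then $\pi\gamma^*\colon(P/\fb)^*\to A$ is zero.
\end{claim}

It suffices to check this after localizing at each associated prime $\fq$ of the $P$-module $A$. Since $\fq$ is not small, $\height\fq\le h$. We may assume $\Ext^h_P(P/\fb,P)_\fq\ne0$. The Auslander--Buchsbaum formula then shows that $\height\fq=h$ and that $\fq$ is associated to $P/\fb$. So $\fq$ is a bad prime of height $h$. This means that $C_\fq$ is an artinian complete intersection in which the ideal $IC_\fq$ is nonzero. That ideal therefore contains the socle of $C_\fq$. The image of $\gamma^*$ in $C_\fq$ is annihilated by $\fb P_\fq=\fq P_\fq$, so it lies in the socle, and maps to zero in $A_\fq$. This proves the claim.

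Let $0\to Q\xrightarrow{\iota}B\to V\to0$ and $g\colon B\to\mco$ be as in Proposition~\ref{pr:glue}. The three modules are deep, so there is an exact sequence
\[
V^*\lra B^*\xrightarrow{\ \iota^*\ }Q^*\lra\Ext^{h+1}_P(V,P)=0\,.
\]
Choose $b\in B$ with $g(b)=1$. As $B$ is a $C$-module, there is a chain map $\beta\colon K\to B$ with $\beta(1)=b$, and it satisfies $g\beta=\varepsilon$. The composite $K\to B\to V$ factors through $\gamma$, because $\fb V=0$. By the claim, $\pi\beta^*\colon B^*\to A$ vanishes on the image of $V^*$. Hence there is a $P$-linear map
\[
\sigma\colon Q^*\lra A\qquad\text{with}\qquad\pi\beta^*=\sigma\iota^*\,.
\]
Since $g(Q)\subseteq\varpi\mco$, one has $g\iota=\varpi g'$ for a $P$-linear map $g'\colon Q\to\mco$. Now \ref{ch:xi}(a) gives
\[
\pi\xi(\varepsilon)=\pi\beta^*\xi(g)=\sigma\iota^*\xi(g)=\sigma\xi(g\iota)=\varpi\cdot\sigma\xi(g')\,.
\]
As $IQ=0$, the module $Q$ is a deep $A$-module, so $\ev(\sigma\xi(g'))$ lies in $\eta_A$ by \ref{ch:xi}(b). Applying $\ev$ to the equality above and using Lemma~\ref{le:det}, we get $\varpi^\phi\in\varpi\eta_A$.
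\end{proof}

The passage to modules needs no hypothesis on the associated primes of $A$.

\begin{corollary}
\label{co:gap}
Let $A$ be in $\acat(c)$, and let $M$ be a finitely generated $A$-module with $M_\fp\ne0$ and without small associated primes. If $A$ is not a complete intersection, or $M$ is not faithful, then $\delta_A(M)\ge\mu$.
\end{corollary}

\begin{proof}
Some associated prime $\fq$ of $M$ lies in $\fp$. The domain $A/\fq$ is catenary and of dimension at least $c+1$, so $\height(\fp/\fq)\ge c$. Hence $\fq A_\fp=0$, and $M_\fp$ is faithful over $A_\fp$. It follows that $A':=A/\ann_AM$ is in $\acat(c)$. It has no small associated primes, as it embeds in a finite direct sum of copies of $M$. By Theorem~\ref{th:ring} and \ref{ch:IKM}(a),(b),
\[
\length(\mco/\eta_{A'})\le\length\Phi_{A'}\le\phi\,.
\]
If $A'$ is not a complete intersection, the first inequality is strict. If it is one, then $A\ne A'$ by hypothesis, and the second inequality is strict.

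Let $L'\subseteq L$ be as in Lemma~\ref{le:lattice}. The sequence $\bs x$ is also a basis of $\tfree{(\fp_{A'}/\fp_{A'}^2)}$, and the evaluation map on $\Ext^c_{A'}(\mco,M)$ factors through $\Ext^c_A(\mco,M)$. So that lemma, applied to $A'$, gives $\eta_{A'}L\subseteq L'$. Therefore $\length\Psi_A(M)\le\mu(\phi-1)$.
\end{proof}

\section{Gorenstein rings}
\label{se:gorenstein}

In this section modules are finitely generated. Here and in the next section $(-)^\vee$ denotes the dual with respect to the ring.

\begin{chunk}
\label{ch:top}
Let $R$ be a noetherian local ring and $N$ an $R$-module with $\Ext^i_R(N,R)=0$ for $i>s$. If $Y$ has finite projective dimension, then $\Ext^i_R(N,Y)=0$ for $i>s$, by induction on that dimension. So $\Ext^s_R(N,-)$ is right exact on such modules, and the natural map
\[
\Ext^s_R(N,R)\otimes_RY\lra\Ext^s_R(N,Y)
\]
is bijective.

Let $A$ in $\acat(c)$ be Gorenstein. Then $\dim A=c+1$, and $\Ext^i_A(\mco,A)$ is zero for $i\ne c$ and isomorphic to $\mco$ for $i=c$. As $\eta_A\neq0$, the map $\ev\colon\Ext^c_A(\mco,A)\to\eta_A$ is bijective.
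\end{chunk}

\begin{lemma}
\label{le:factor}
Let $A$ in $\acat(c)$ be Gorenstein. A map $g\colon M\to\mco$ of $A$-modules is in $\mathcal P(M)$ if and only if
\begin{equation}
\label{eq:test}
\ev(g\xi)\in\eta_A\quad\text{for all }\xi\in\Ext^c_A(\mco,M)\,.
\end{equation}
If this holds and $M$ is maximal Cohen--Macaulay, then $g=\lambda\alpha$ for some $\alpha\in M^\vee$.
\end{lemma}

\begin{proof}
Suppose $g$ factors through a module $Y$ of finite projective dimension. By \ref{ch:top}, the image of $\xi$ in $\Ext^c_A(\mco,Y)$ is a sum of classes induced from $\Ext^c_A(\mco,A)$ by maps $A\to Y$. This gives \eqref{eq:test}.

For the converse, suppose first that $M$ is maximal Cohen--Macaulay. We check that the natural map
\[
\Ext^c_A(\mco,M)\lra\Hom_A(M^\vee,\eta_A)\,,\qquad\xi\longmapsto\bigl(\alpha\mapsto\ev(\alpha\xi)\bigr)\,,
\]
is bijective. This holds for free modules, by \ref{ch:top}. There is an exact sequence $0\to M\to F^0\to F^1$ with $F^0$ and $F^1$ free, in which both maps have maximal Cohen--Macaulay cokernels. The functors $\Ext^{c-1}_A(\mco,-)$ and $\Ext^1_A(-,A)$ vanish on maximal Cohen--Macaulay modules. So both the source and the target of the map above take this sequence to a left exact one, and bijectivity follows.

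Thus $\Ext^c_A(\mco,M)$ is identified with $\Hom_\mco(G,\eta_A)$, where $G:=\tfree{(M^\vee/\fp M^\vee)}$ is a finite free $\mco$-module. Every $\mco$-linear map from it to $\eta_A$ is evaluation at an element of $G$. If \eqref{eq:test} holds, there is therefore an $\alpha\in M^\vee$ with $\ev(g\xi)=\ev(\lambda\alpha\xi)$ for all $\xi$. In the notation of Lemma~\ref{le:lattice}, the functional on $L$ induced by $g-\lambda\alpha$ vanishes on $L'\supseteq\eta_AL$. Hence $g=\lambda\alpha$.

For general $M$, there is an exact sequence $0\to Y\to X\to M\to0$ with $X$ maximal Cohen--Macaulay and $Y$ of finite projective dimension; see \cite{AB}. Condition \eqref{eq:test} passes to the composite $X\to M\to\mco$, so this composite is $\lambda\alpha$ for some $\alpha\in X^\vee$. Embed $X$ in a free module $F$ with $F/X$ maximal Cohen--Macaulay, and extend $\alpha$ to $F$. Then $\lambda\alpha\colon F\to\mco$ vanishes on $Y$. So $g$ factors through $M=X/Y\subseteq F/Y$, and $F/Y$ has finite projective dimension.
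\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Write $\eta_A=\varpi^{\psi}\mco$. By Lemma~\ref{le:lattice}, there is a basis $l_1,\dots,l_\mu$ of $L$ such that $L'$ is spanned by elements $\varpi^{a_i}l_i$ with $0\le a_i\le\psi$. Identify $\Hom_A(M,\mco)$ with $\Hom_\mco(L,\mco)$. By Lemma~\ref{le:factor}, the submodule $\mathcal P(M)$ consists of the $g$ with $g(l_i)\in\varpi^{\psi-a_i}\mco$ for each $i$. Its colength is
\[
\sum_i(\psi-a_i)=\mu\psi-\length\Psi_A(M)=\delta_A(M)-\mu\cdot\delta_A(A)\,.\qedhere
\]
\end{proof}

\section{Order ideals and freeness}
\label{se:free}

Let $(R,\fm)$ be a Gorenstein local ring of dimension $d$. A finitely generated $R$-module $M$ satisfies $(S_j)$ if $\depth M_\fq\ge\min\{j,\dim R_\fq\}$ for each prime $\fq$. This holds if and only if $M$ is a $j$th syzygy, meaning that there is an exact sequence $0\to M\to F^1\to\dots\to F^j$ with each $F^i$ finite free; see \cite[Theorem~3.8]{EGbook}. The \emph{order ideal} of $m\in M$ is $M^\vee(m):=\{\alpha(m)\mid\alpha\in M^\vee\}$.

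We use the existence of big Cohen--Macaulay modules, due to Hochster~\cite{Hochster} and Andr\'e~\cite{Andre}: every complete noetherian local domain has a module $B$ with $B\ne\fm B$ whose depth is the dimension of the ring.

\begin{lemma}
\label{le:order}
Suppose $R$ is complete, $M$ is a $j$th syzygy, and $m\in M$. Assume that some map from $M$ to a finitely generated module $Y$ of finite projective dimension takes $m$ outside $\fm Y$. Then no prime of height less than $j$ contains $M^\vee(m)$.
\end{lemma}

\begin{proof}
Suppose $\fq$ contains $M^\vee(m)$ and has height $i<j$. Let $B$ be a big Cohen--Macaulay module over $R/\fq$. Its local cohomology is concentrated in degree $d-i$. So local duality gives $\RHom_R(B,R)\simeq E[-i]$ for a module $E$ with $\fq E=0$. Since $B\ne\fm B$, the surjection $R\to R/\fm$ factors through $B$. Its dual is a generator $\kappa$ of $\Ext^d_R(R/\fm,R)\cong R/\fm$, which therefore factors as
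\[
(R/\fm)[-d]\lra E[-i]\lra R\,.
\]

View $m$ as a map $R\to M$. We show that it induces the zero map on $\Ext^i_R(E,-)$. Take an exact sequence $0\to M\to F\to M'\to0$, with $F$ free and $M'$ a $(j-1)$th syzygy. As $\fq$ contains a regular sequence of length $i$, one has $\Ext^l_R(E,R)=0$ for $l<i$. Since $j-1\ge i$, dimension shifting gives $\Ext^{i-1}_R(E,M')=0$. So $\Ext^i_R(E,M)\to\Ext^i_R(E,F)$ is injective. The composite $R\to M\to F$ has its entries in $\fq$, so it induces zero on $\Ext^i_R(E,-)$. Hence so does $m$.

It follows that $m\kappa=0$ in $\Ext^d_R(R/\fm,M)$. But \ref{ch:top} identifies $\Ext^d_R(R/\fm,Y)$ with $Y/\fm Y$, and the image of $m\kappa$ there is the class of the image of $m$, which is nonzero. This is a contradiction.
\end{proof}

\begin{proposition}
\label{pr:split}
Let $M$ be a $j$th syzygy over $R$. Let $R^\mu\xrightarrow{\iota}M\to Y$ be maps, with $Y$ finitely generated of finite projective dimension, whose composite is injective modulo $\fm$. Then $\iota_\fq$ is split injective for each prime $\fq$ of height at most $j-\mu$.
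\end{proposition}

\begin{proof}
Set $N:=\Coker(\iota^\vee\colon M^\vee\to R^\mu)$. The map $\iota_\fq$ is split injective exactly when $N_\fq=0$. So we may assume $N\neq0$, and it suffices to prove
\[
\dim N\le d-j+\mu-1\,.
\]
Neither the hypotheses nor this inequality is affected by a flat local extension of $R$ whose closed fiber is a field. So we may assume that $R$ is complete, with algebraically closed residue field.

Let $m_1,\dots,m_\mu$ be the images under $\iota$ of the standard basis. The scheme $\mathbb P(N)$ is the closed subscheme of $\operatorname{Proj}R[T_1,\dots,T_\mu]$ defined by the forms $\sum_l\alpha(m_l)T_l$, for $\alpha\in M^\vee$. It is proper over $R$ and maps onto the support of $N$. Hence it has a closed point whose local ring $S$ satisfies $\dim S\ge\dim N$. This point lies over $\fm$ and is rational. After renumbering, it is the reduction of a point $[1:u_2:\dots:u_\mu]$ with $u_l\in R$. Set $m:=m_1+\sum_{l\ge2}u_lm_l$. Then
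\[
S/(T_l/T_1-u_l\mid 2\le l\le\mu)\cong R/M^\vee(m)\,.
\]
The ring on the left has dimension at least $\dim N-(\mu-1)$. The image of $m$ in $Y$ is not in $\fm Y$, so the ring on the right has dimension at most $d-j$, by Lemma~\ref{le:order}. This gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Part (2) is Corollary~\ref{co:gap}.

(1) If $A$ is not a complete intersection, then $\delta_A(M)\ge\mu\ge1$, by (2). If it is one, then $\delta_A(A)=0$, and Theorem~\ref{th:B} shows that $\delta_A(M)$ is the length of $\Hom_A(M,\mco)/\mathcal P(M)$. This proves both assertions.

(3) By (1), the ring $A$ is a complete intersection, and the surjection $M\to L:=\tfree{(M/\fp M)}$ factors through a finitely generated module $Y$ of finite projective dimension. Choose $\iota\colon A^\mu\to M$ lifting a basis of $L$, and set $W:=\Coker\iota$. The composite $A^\mu\to Y\to L$ is bijective modulo the maximal ideal of $A$. So Proposition~\ref{pr:split} applies with $j=\mu+1$, and $\iota$ is split injective at all primes of height at most one. In particular $\iota$ is injective, for $A$ has no embedded primes.

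Multiplicity is additive, so the inequality $e_A(M)\le\mu\cdot e(A)$ forces $W$ to vanish at the minimal primes of $A$. At a prime $\fq$ of height one, $W_\fq$ is then a direct summand of finite length of $M_\fq$. As $M_\fq$ has positive depth, $W_\fq=0$. Thus the annihilator of $W$ has grade at least two, and $\Ext^1_A(W,A)=0$. It follows that $M\cong A^\mu\oplus W$. Every associated prime of $W$ is small, so $W=0$.
\end{proof}

\begin{chunk}
\label{ch:recover}
Suppose $\depth_AM\ge c+1$ and $A$ is a complete intersection. Then $M$ is maximal Cohen--Macaulay, so it satisfies $(S_j)$ for all $j$. If every map $M\to\mco$ is in $\mathcal P(M)$, then by Lemma~\ref{le:factor} the surjection $M\to L\cong\mco^\mu$ lifts to a map $M\to A^\mu$. The lift is onto, by Nakayama's Lemma. Hence $M\cong A^\mu\oplus W$, and $W_\fp=0$ because $W/\fp W$ has rank zero. Conversely, for such a decomposition every map $M\to\mco$ factors through $A^\mu$. So Theorem~\ref{th:A} contains the criterion of \cite{IKM} recalled in the Introduction.
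\end{chunk}

\section{Specialization}
\label{se:special}

By \cite[Theorem~8.2]{IKM}, the Wiles defect of $M$ is unchanged modulo suitable $M$-regular sequences. When the sequence is not regular one inequality survives, and it is the one that Theorem~\ref{th:A} can use.

\begin{proposition}
\label{pr:special}
Let $A$ be in $\acat(c)$, and let $\bs y=y_1,\dots,y_c$ be elements of $\fp$ such that $A_0:=A/\bs yA$ is in $\acat(0)$. For any finitely generated $A$-module $M$ one has
\[
\delta_A(M)\le\delta_{A_0}(M/\bs yM)\,.
\]
\end{proposition}

\begin{proof}
Let $\Delta\in\mco$ be the determinant of the classes of $\bs y$ in the basis $\bs x$ of $\tfree{(\fp/\fp^2)}$. The cotangent module of $A_0$ is the quotient of $\fp/\fp^2$ by the classes of $\bs y$, and it has finite length. So $\Delta\ne0$, and $\length\Phi_{A_0}=\phi+\nu$, where $\nu$ is the valuation of $\Delta$.

The augmentation from the Koszul complex on $\bs y$ over $A$ to $\mco$ induces an $A$-linear map $\Ext^c_A(\mco,M)\to M/\bs yM$. Its image is annihilated by $\fp$. Its composite with the projection to $L=\tfree{(M/\fp M)}$ is $\Delta\cdot\ev$. Indeed, this can be checked over $A_\fp$. There $\bs x$ is a regular system of parameters, and the comparison map between the Koszul complexes on $\bs y$ and on $\bs x$ is, in degree $c$, multiplication by an element with residue $\Delta$.

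So the image of $\Hom_{A_0}(\mco,M/\bs yM)$ in $L$ contains $\Delta L'$. Hence
\[
\length\Psi_{A_0}(M/\bs yM)\le\length\Psi_A(M)+\mu\nu\,.
\]
Subtracting both sides from $\mu(\phi+\nu)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $\fp$ be the kernel of $R\to\mco$. Since $T$ is finite and torsion-free over $\Lambda$, each associated prime $\fq$ of $T$ has $\dim T/\fq=c+1$. One of them lies in $\fp T$, so $\dim T_\fp\ge c$ by catenarity. The quotient of $\fp/\fp^2$ by the classes of $\bs y$ has finite length. Thus
\[
c\le\dim T_\fp\le\dim R_\fp\le\edim R_\fp\le c\,.
\]
So $R$ is in $\acat(c)$, and $R_0$ is in $\acat(0)$. The $R$-module $T$ has $\mu=1$ and no small associated primes. The hypothesis says that $\delta_{R_0}(T_0)\le0$, so $\delta_R(T)\le0$ by Proposition~\ref{pr:special}. By Theorem~\ref{th:A}(2), the ring $R$ is a complete intersection and $R\to T$ is injective. Then $T$ is a maximal Cohen--Macaulay module over the regular ring $\Lambda$, and so it is free.
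\end{proof}

\section{Examples}
\label{se:examples}

The first two examples show that small associated primes have to be excluded in Theorem~\ref{th:A}. They use the following remark.

\begin{chunk}
\label{ch:lower}
Suppose $\lambda$ factors through a quotient ring $U$ of $A$ of depth $c+1$. With $\beta\colon K\to U$ and $g\colon U\to\mco$ the natural maps, one has $\pi\xi(\varepsilon)=\pi\beta^*\xi(g)$. So \ref{ch:xi}(b) and Lemma~\ref{le:det} give $\varpi^\phi\in\eta_A$, that is, $\delta_A(A)\ge0$.
\end{chunk}

\begin{example}
Fix $1\le r\le c$ and set
\[
A:=\frac{\mco\pos{z,x_1,\dots,x_c}}{(z)\cap(z-\varpi,x_1,\dots,x_r)}\,,
\]
augmented by sending the variables to zero. This ring is in $\acat(c)$, and it is reduced and flat over $\mco$. Its two components have dimensions $c+1$ and $c+1-r$, so it is not a complete intersection. But $A/\bs xA=\mco\pos z/(z(z-\varpi))$ is one. Hence $\delta_A(A)\le0$, by Proposition~\ref{pr:special}. Equality holds by \ref{ch:lower}, with $U=A/zA$.
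\end{example}

Associated primes of dimension zero cannot be allowed either.

\begin{example}
Let $U$ be any Cohen--Macaulay ring in $\acat(c)$. We show that $U$ is the quotient of a ring of defect zero by an ideal of finite length.

Take a complete intersection $(Z,\fm)$ mapping onto $U$ as in \ref{ch:IKM}(c), with kernel $\fa$. Set $A:=Z/\fm^N\fa$. This ring is in $\acat(c)$ and has the same cotangent module as $Z$, and the kernel of $A\to U$ has finite length. By \ref{ch:lower}, it remains to show that $\eta_A\subseteq\varpi^\phi\mco$ for large $N$.

Let $F$ be a resolution of $\mco$ by finite free $Z$-modules. There is an element $e\in F_c$ such that $\ev$ is computed by evaluating cocycles on $e$. A class in $\Ext^c_Z(\mco,A)$ is represented by a map $\zeta\colon F_c\to Z$ whose coboundary takes values in $\fm^N$. By the Artin--Rees Lemma, once $N$ is large every such $\zeta$ is congruent modulo $\fm^\phi$ to a cocycle $F_c\to Z$. Then $\lambda(\zeta(e))$ lies in $\eta_Z+\varpi^\phi\mco=\varpi^\phi\mco$. The evaluation map on $\Ext^c_A(\mco,A)$ factors through $\Ext^c_Z(\mco,A)$, so $\eta_A\subseteq\varpi^\phi\mco$, as desired.
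\end{example}

The bound in Theorem~\ref{th:A}(2) is attained by rings that are not Cohen--Macaulay.

\begin{example}
For $c\ge1$ set
\[
A:=\frac{\mco\pos{z_1,z_2,x_1,\dots,x_c}}{(z_1,z_2)\cap(\varpi,x_1)}\,.
\]
This ring is reduced, with two components of dimension $c+1$ that meet in dimension $c-1$. So it is not Cohen--Macaulay, and $\delta_A(A)\ge1$ by Theorem~\ref{th:ring}. The ring $A/\bs xA=\mco\pos{z_1,z_2}/(\varpi z_1,\varpi z_2)$ has cotangent module $k^2$ and congruence module $k$. Hence $\delta_A(A)=1$, by Proposition~\ref{pr:special}, and $\delta_A(A^\mu)=\mu$ for every $\mu$.
\end{example}

The last example concerns Serre's condition in Theorem~\ref{th:A}(3).

\begin{example}
Let $A$ be any complete intersection in $\acat(c)$, and fix $1\le\mu\le c$. Choose a regular sequence $a_0,\dots,a_\mu$ in the maximal ideal with $a_0\notin\fp$, and set
\[
M:=A^{\mu+1}/A\cdot(a_0,\dots,a_\mu)\,.
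\]
The Koszul complex on $\bs a$ exhibits $M$ as a $\mu$th syzygy, so $M$ satisfies $(S_\mu)$ and has no small associated primes. The module $M_\fp$ is free of rank $\mu$, and $e_A(M)=\mu\cdot e(A)$. Since $M$ has projective dimension one, $\delta_A(M)=0$ by Theorem~\ref{th:A}(1). The relations on $\bs a$ are generated by the Koszul relations, so every map $M\to A$ has image in $(\bs a)$. Thus $M$ has no nonzero free summand.

For $\mu>c\ge1$ the condition $(S_{\mu+1})$ is the same as $(S_{c+1})$. Adding a free module to the example of rank $c$ shows that $(S_c)$ does not suffice in that range.
\end{example}

\end{document}
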